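\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{amssymb,latexsym,amsthm,enumerate,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Iq}{I_{\langle 2\rangle}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[The quadratic Orlik--Terao ideal of a free arrangement]{On the quadratic Orlik--Terao ideal and the relation space of a free arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}


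\begin{document}

\begin{abstract}
The quadratic part of the Orlik--Terao ideal of a hyperplane arrangement records the linear dependencies among triples of defining forms. We prove that for a free arrangement in characteristic 0, the codimension of the Orlik--Terao ideal is at most six times that of its quadratic part. Le and Mohammadi showed that no linear bound holds for 2-formal arrangements, and asked whether the two codimensions agree for free or $K(\pi,1)$ arrangements. We answer this negatively for both classes. We also prove that every realization in characteristic 0 of the intersection lattice of a free line arrangement is 2-formal, as Terao's conjecture predicts. For the lattice of a free arrangement of any rank $\ell\geq3$, the relations of length 3 of such a realization span a subspace of codimension at most $\ell-3$ in its relation space.
\end{abstract}

\maketitle

\section{Introduction}

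A hyperplane arrangement is \emph{2-formal} if every linear dependency among its defining forms is a sum of dependencies involving three forms each. Falk and Randell \cite{FR1} proved that $K(\pi,1)$ arrangements have this property, and Yuzvinsky \cite{Y} did the same for free arrangements; see also Brandt and Terao \cite{BT}. Yuzvinsky also found a 2-formal line arrangement whose intersection lattice has a second realization that is not 2-formal. According to Terao's conjecture \cite[Conjecture 4.138]{OT}, this should never happen to a free arrangement, since all realizations of its lattice over the same field should again be free. Falk and Randell \cite[Problem 3.6]{FR2} asked for a proof of a matroidal strengthening of this prediction. The prediction is known to hold for arrangements that are the line-closure of a basis, by Falk \cite{F}, and for factored arrangements, by M\"oller, M\"ucksch and R\"ohrle \cite{MMR}. Terao's conjecture itself was recently disproved over $\mathbb{F}_{121}$ by Tsujie \cite{Ts}. Over $\mathbb{C}$ it is open even for line arrangements, where it has been verified for up to 17 lines \cite{MSS}.

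Schenck and Toh\v{a}neanu \cite{ST} showed that 2-formality can be read off from the Orlik--Terao ideal $I(\A)$ and the subideal $\Iq(\A)$ generated by its quadrics. In particular, $\A$ is 2-formal when these ideals have the same codimension. Le and Mohammadi \cite{LM} described the minimal primes of $\Iq(\A)$ and showed that the converse fails badly: the ratio of the two codimensions is unbounded on 2-formal arrangements \cite[Corollary 5.4]{LM}. They asked whether the codimensions are equal for free or $K(\pi,1)$ arrangements \cite[Question 5.5]{LM}.

In this paper we approach both problems through the numbers $c_H=|\A|-|\A^H|$, where $\A^H$ is the restriction of $\A$ to $H\in\A$. For an arrangement of rank $\ell$ we use the two inequalities
\[
\sum_{H\in\A}\frac{1}{c_H}\ \leq\ \ell\ \leq\ \sum_{H\in\A}\frac{2}{c_H+1}.
\]
The first holds for free arrangements over any field, and follows from a comparison of the numbers $c_H$ with the exponents (Proposition \ref{pr32}). The second holds for all arrangements in characteristic 0. It is a variant of an inequality of de Borbon and Panov \cite{BP1,BP2}, which extends Langer's inequality for lines \cite{La}, and we derive it in Section 2 by the method of \cite{BP2}.

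In Section 3 we bound the rank of any arrangement in characteristic 0 that has the same flats of rank 2 as a free arrangement (Theorem \ref{th31}). It follows that a realization in characteristic 0 of the lattice of a free arrangement of rank $\ell\geq 3$ is at most $\ell-3$ relations away from being 2-formal (Corollary \ref{co33}). This confirms the prediction above, in characteristic 0, for all free line arrangements. We deduce it also for hereditarily free arrangements of every rank (Corollary \ref{co34}).

Section 4 shows that freeness restores the linear bound that is missing for 2-formal arrangements: in characteristic 0, every free arrangement satisfies
\[
\codim I(\A)\leq 6\cdot\codim \Iq(\A)
\]
(Theorem \ref{th41}).

In the last section we answer the question of Le and Mohammadi. Equality of the codimensions fails for real arrangements that are both free and $K(\pi,1)$ (Example \ref{ex51}), and it already fails for a free arrangement of 19 complex lines (Example \ref{ex52}). The constant 6 cannot be replaced by a number less than $4/3$ (Corollary \ref{co54}). We do not obtain a linear bound for $K(\pi,1)$ arrangements, and we do not decide whether all realizations of the lattice of a free arrangement of rank at least 4 are 2-formal (Question \ref{qu55}).

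We use the following notation. The arrangement $\A=\{H_1,\ldots,H_n\}$ consists of distinct linear hyperplanes in a vector space $V$ over a field $K$, and $\alpha_i\in V^*$ is a form with kernel $H_i$. The rank of $\A$ is denoted by $\ell$. Dividing $V$ by the intersection of the hyperplanes, we always regard arrangements as essential. We write $[n]=\{1,\ldots,n\}$ and $S=K[x_1,\ldots,x_n]$. Our general reference is \cite{OT}.

\section{Background}

We begin with the facts that we need about the relation space, the Orlik--Terao ideal and free arrangements. We then attach to every arrangement in characteristic 0 a system of weights, on which the proofs of both main theorems depend.

\subsection{Lines and the relation space}

For $T\subseteq[n]$, let $\A_T=\{H_i\mid i\in T\}$ and let $\rk T$ be the dimension of the span of the forms $\alpha_i$, $i\in T$. A \emph{flat} is a subset of $[n]$ that is maximal of its rank, and a \emph{line} is a flat of rank 2. Any two elements of $[n]$ lie in exactly one line. For a flat $X$, the arrangement $\A_X$ is a \emph{localization} of $\A$. The \emph{restriction} $\A^X$ is defined by the classes of the forms $\alpha_i$, $i\notin X$, modulo the span of the forms indexed by $X$, with proportional classes identified.

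The number $|\A^{H_i}|$ counts the lines containing $i$. Therefore
\begin{equation}\label{eq21}
c_i=c_i(\A):=n-|\A^{H_i}|=1+\sum_{L\ni i}(|L|-2).
\end{equation}
Here and below, $L$ runs over the lines of $\A$.

The \emph{relation space} $F(\A)$ is the kernel of the linear map $S_1\to V^*$, $x_i\mapsto\alpha_i$. It has dimension $n-\ell$. The \emph{length} of a relation is the number of variables occurring in it. Let $F_2(\A)$ be the span of the relations of length 3, so that $\A$ is 2-formal exactly when $F_2(\A)=F(\A)$. The following construction is due to Yuzvinsky \cite{Y}; see also \cite[Section 2.3]{LM}.

\begin{definition}
The \emph{formal closure} $\widetilde{\A}$ of $\A$ is the arrangement in $(S_1/F_2(\A))^*$ defined by the classes $\tilde\alpha_1,\ldots,\tilde\alpha_n$ of $x_1,\ldots,x_n$. Its rank is
\[
\rho(\A)=n-\dim_K F_2(\A)=\ell+\dim_K F(\A)/F_2(\A).
\]
\end{definition}

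The spaces $F_2(\A)$ and $F(\A)$ have the same elements of length at most 3. Hence $\widetilde{\A}$ consists of $n$ distinct hyperplanes and has the same lines as $\A$.

\subsection{The quadratic Orlik--Terao ideal}

The \emph{Orlik--Terao ideal} $I(\A)$ is the kernel of the map from $S$ to the function field of $V$ that sends $x_i$ to $1/\alpha_i$. It is a prime ideal of codimension $n-\ell$; see \cite{OT2} and \cite[Proposition 2.1]{ST}. By \cite[Theorem 4]{PS}, the ideal $\Iq(\A)$ is generated by the quadrics
\begin{equation}\label{eq22}
a_ix_jx_k+a_jx_ix_k+a_kx_ix_j,
\end{equation}
where $a_ix_i+a_jx_j+a_kx_k$ is a relation of length 3.

A subset $B\subseteq[n]$ is \emph{line-closed} if it contains every line that it meets in at least two elements. The next statement is a special case of a theorem of Le and Mohammadi. We add the short argument for this case.

\begin{proposition}[{\cite[Theorem 4.1]{LM}}]\label{pr22}
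For every arrangement $\A$,
\[
n-\codim\Iq(\A)=\max\{\rho(\A_B)\mid B\subseteq[n]\ \text{is line-closed}\}.
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $p\in K^n$ have support $B$. The quadric \eqref{eq22} vanishes at $p$ if $B$ contains at most one of $i,j,k$, and it does not vanish if $B$ contains exactly two. If $B$ contains all three, it vanishes if and only if $a_i/p_i+a_j/p_j+a_k/p_k=0$. Thus the support of a zero of $\Iq(\A)$ is line-closed. For a line-closed set $B$, inverting the coordinates identifies the zeros with support $B$ with the complement of the formal closure of $\A_B$, which has dimension $\rho(\A_B)$.
\end{proof}

\subsection{Free arrangements}

Let $R=K[y_1,\ldots,y_\ell]$ be the coordinate ring of $V$, and put $Q(\A)=\alpha_1\cdots\alpha_n$. Let $D(\A)$ be the $R$-module of derivations $\theta$ of $R$ such that $\theta(\alpha_i)\in\alpha_iR$ for all $i$. The arrangement is \emph{free} if $D(\A)$ has a homogeneous basis $\theta_1,\ldots,\theta_\ell$. The degrees $d_1\leq\cdots\leq d_\ell$ of the coefficients of these derivations are the \emph{exponents} of $\A$. We may take $\theta_1$ to be the Euler derivation $\sum y_k\partial/\partial y_k$, and $d_1=1$. The following facts can be found in \cite[Chapter 4]{OT}.

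\begin{theorem}\label{th23}
Let $\A$ be an arrangement of rank $\ell$ and let $H\in\A$.
\begin{enumerate}
\item
For $\theta_1,\ldots,\theta_\ell\in D(\A)$, the polynomial $\det(\theta_j(y_k))$ is divisible by $Q(\A)$. These derivations form a basis if and only if the quotient is a nonzero constant (Saito's criterion). In particular, the exponents of a free arrangement sum to $n$.
\item
Every element of $D(\A)$ restricts to an element of $D(\A^H)$.
\item
Every localization of a free arrangement is free.
\item
Let $\ell=3$ and $|\A^H|=a+1$. Then $\A$ is free with exponents $\{1,a,b\}$ if and only if $\A-\{H\}$ is free with exponents $\{1,a,b-1\}$ (addition--deletion).
\end{enumerate}
\end{theorem}

\subsection{Weights in characteristic 0}

The ideas in this subsection are known. Lemma \ref{lm24} is a form of the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}. Its use for counting incidences with lines is due to de Borbon and Panov \cite{BP2}. See also Kroeker and Lund \cite{KL}, who combine it with contraction, and the earlier rank bounds obtained by matrix scaling in \cite{DSW,DGOS}. We give full proofs because we need a weighted statement with no stability hypothesis.

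\begin{lemma}\label{lm24}
Let $v_1,\ldots,v_N$ span $\mathbb{C}^r$, and let $\mu=N/r$. For $T\subseteq[N]$, let $r(T)$ be the dimension of the span of the vectors $v_i$, $i\in T$. Suppose that $|T|\leq\mu\, r(T)$ for all $T$. Then there is a Hermitian $N\times N$ matrix $G$ with all diagonal entries equal to 1 such that
\[
\sum_{i\ne k}|G_{ik}|^2=N(\mu-1),
\]
and such that the principal submatrix $G_T$ has rank at most $r(T)$ for every $T$.
\end{lemma}

\begin{proof}
For $t\in\mathbb{R}^N$, let $M_t$ be the matrix with columns $e^{t_i/2}v_i$. The matrix $P_t=M_t^*(M_tM_t^*)^{-1}M_t$ is an orthogonal projection of rank $r$, and $(P_t)_T$ has rank at most $r(T)$. The function
\[
f(t)=\log\det(M_tM_t^*)-\frac1\mu\sum_{i=1}^Nt_i
\]
has partial derivatives $\partial f/\partial t_i=(P_t)_{ii}-1/\mu$.

We claim that $f$ is bounded below. Given $t$, renumber the vectors so that $t_1\geq\cdots\geq t_N$. Let $T$ be the set of those $i$ for which $v_i$ is not in the span of $v_1,\ldots,v_{i-1}$. Then $|T\cap[k]|=r([k])\geq k/\mu$, with equality for $k=N$. Hence
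\[
\sum_{i\in T}t_i-\frac1\mu\sum_{i=1}^Nt_i=\sum_{k=1}^{N-1}(t_k-t_{k+1})\Big(|T\cap[k]|-\frac k\mu\Big)\geq0.
\]
The Cauchy--Binet formula now gives $f(t)\geq\log|\det(v_i\mid i\in T)|^2$. As $T$ indexes one of finitely many bases, the claim follows.

For $\varepsilon>0$, let $t_\varepsilon$ minimize $f(t)+\varepsilon\|t\|^2$. Then $\varepsilon\|t_\varepsilon\|^2\leq f(0)-\inf f$, so the gradient $\nabla f(t_\varepsilon)=-2\varepsilon t_\varepsilon$ tends to 0 with $\varepsilon$. The orthogonal projections of rank $r$ form a compact set. Let $P$ be a limit point of the $P_{t_\varepsilon}$ as $\varepsilon\to0$. Its diagonal entries equal $1/\mu$, the rank conditions pass to the limit, and $\sum_{i,k}|P_{ik}|^2=r$. Thus $G=\mu P$ has the required properties.
\end{proof}

\begin{proposition}\label{pr25}
Let $\A$ be an arrangement in characteristic 0. There are positive numbers $w_1,\ldots,w_n$ with the following properties, where $w_L=\max\{w_i\mid i\in L\}$.
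\begin{enumerate}
\item
For every $t>0$, the set $X(t)=\{i\mid w_i\leq t\}$ is a flat of rank $\sum_{i\in X(t)}w_i$. In particular, $\sum_{i=1}^nw_i=\ell$.
\item
$\sum_Lw_L|L|(|L|-2)\leq 2(n-\ell)$.
\item
$\sum_Lw_L^2|L|(|L|-2)\leq 2\sum_{i=1}^nw_i(1-w_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field generated by the coefficients of the forms $\alpha_i$ embeds in $\mathbb{C}$, so we may assume that $K=\mathbb{C}$. We construct flats $\emptyset=X_0\subsetneq\cdots\subsetneq X_s=[n]$. Given $X_{j-1}\neq[n]$, choose a flat $X_j\supsetneq X_{j-1}$ for which
\[
\mu_j=\frac{|X_j|-|X_{j-1}|}{\rk X_j-\rk X_{j-1}}
\]
is as large as possible. The corresponding quotient for $X_{j+1}\supsetneq X_{j-1}$ is a weighted mean of $\mu_j$ and $\mu_{j+1}$, and hence $\mu_{j+1}\leq\mu_j$. Put $E_j=X_j-X_{j-1}$ and $w_i=1/\mu_j$ for $i\in E_j$. Every $X(t)$ is then one of the flats $X_j$, and (i) follows.

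Fix $j$. For $i\in E_j$, let $v_i$ be the class of $\alpha_i$ modulo the span of the forms indexed by $X_{j-1}$. Let $T\subseteq E_j$ be nonempty. Applying the maximality of $\mu_j$ to the flat spanned by $X_{j-1}\cup T$, we get $|T|\leq\mu_j\,r(T)$. So Lemma \ref{lm24} provides a matrix $G$ indexed by $E_j$. The Cauchy--Schwarz inequality for the nonzero eigenvalues of $G_T$ yields
\begin{equation}\label{eq23}
\sum_{i,k\in T,\ i\neq k}|G_{ik}|^2\geq\frac{|T|^2}{r(T)}-|T|.
\end{equation}

Let $\mathcal{L}_j$ be the set of lines contained in $X_j$ but not in $X_{j-1}$. Take $L\in\mathcal{L}_j$, and put $m=|L|$ and $T=L\cap E_j$. If $L\cap X_{j-1}=\emptyset$, then $|T|=m$ and $r(T)\leq2$. Otherwise $L$ meets the flat $X_{j-1}$ in exactly one element, so that $|T|=m-1$ and $r(T)=1$. In both cases the right-hand side of \eqref{eq23} is at least $m(m-2)/2$. Distinct lines have no pair of elements in common, and therefore
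\[
\sum_{L\in\mathcal{L}_j}|L|(|L|-2)\leq2|E_j|(\mu_j-1).
\]
Every line belongs to exactly one $\mathcal{L}_j$, and then $w_L=1/\mu_j$. Dividing the last inequality by $\mu_j$, respectively by $\mu_j^2$, and summing over $j$, we obtain (ii) and (iii).
\end{proof}

\begin{corollary}\label{co26}
Every arrangement $\A$ in characteristic 0 satisfies
\[
\rank\A\leq\rho(\A)\leq\sum_{i=1}^n\frac{2}{c_i+1}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq21}, the numbers $c_i$ are the same for $\A$ and $\widetilde{\A}$. It thus suffices to bound the rank $\ell$ of an arbitrary arrangement by the sum. From \eqref{eq21} and Proposition \ref{pr25}(iii) we get
\[
\sum_{i=1}^n w_i^2\,\frac{c_i+1}{2}\leq\sum_{i=1}^nw_i^2+\frac12\sum_Lw_L^2|L|(|L|-2)\leq\sum_{i=1}^nw_i=\ell.
\]
The Cauchy--Schwarz inequality then gives $\ell^2=(\sum_iw_i)^2\leq\ell\sum_i2/(c_i+1)$.
\end{proof}

\section{The relation space and the lattice of a free arrangement}

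In this section we study what the freeness of one arrangement implies for the relation spaces of all other realizations of its intersection lattice. The main result is the following.

\begin{theorem}\label{th31}
Let $\A$ be a free arrangement of rank $\ell\geq3$ over an arbitrary field. Let $\A'$ be an arrangement in characteristic 0, also indexed by $[n]$, that has the same lines as $\A$. Then
\[
\rank\A'\leq\rho(\A')\leq2\ell-3.
\]
\end{theorem}

In view of Corollary \ref{co26}, we need lower bounds for the numbers $c_i$. For a single hyperplane, the relation between $c_i$ and the exponents has been studied by Abe \cite{A1,A2}, and the claim in the next proof can also be derived from \cite{A2}. What matters here is that a small value of $c_i$ cannot occur for many hyperplanes at once.

\begin{proposition}\label{pr32}
Let $\A$ be a free arrangement over any field, with exponents $1=d_1\leq\cdots\leq d_\ell$. Then the following statements hold.
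\begin{enumerate}
\item
For every $t\geq1$, the number of indices $i$ with $c_i\leq t$ is at most the sum of the exponents $d_j$ with $d_j\leq t$.
\item
$\sum_{i=1}^n1/c_i\leq\ell$.
\item
If $\ell\geq2$, then
\[
\sum_{i=1}^n\frac{2}{c_i+1}\leq2\ell-2-\sum_{j=3}^{\ell}\frac{2}{d_j+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $\ell=1$, then $n=c_1=1$ and there is nothing to prove. Let $\ell\geq2$, and let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis of $D(\A)$ of degrees $d_1,\ldots,d_\ell$, with $\theta_1$ the Euler derivation.

\begin{claim}
For each $i$, the coefficient vectors of the derivations $\theta_j$ with $d_j\leq c_i$ are linearly dependent over the domain $R/(\alpha_i)$.
\end{claim}

To see this, choose coordinates with $y_1=\alpha_i$. Let $\Delta_j$ be the cofactor of the entry $\theta_j(y_1)$ in the matrix $(\theta_j(y_k))$. By Theorem \ref{th23}(i), after rescaling $Q(\A)$ we have
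\[
\sum_{j=1}^\ell\Delta_j\theta_j(y_1)=Q(\A),\qquad\sum_{j=1}^\ell\Delta_j\theta_j(y_k)=0\quad\text{for}\ k\geq2.
\]
Thus all coefficients of $\sum_j\Delta_j\theta_j$ vanish modulo $y_1$. Each $\theta_j(y_1)$ is divisible by $y_1$, while $Q(\A)$ is not divisible by $y_1^2$. So the classes $\overline{\Delta}_j\in R/(y_1)$ are not all zero.

Up to sign, $\overline{\Delta}_j$ is the determinant of the restrictions to $H_i$ of the $\ell-1$ basis elements other than $\theta_j$. By Theorem \ref{th23}(i) and (ii), it is divisible by $Q(\A^{H_i})$, which has degree $n-c_i$. On the other hand, $\overline{\Delta}_j$ is homogeneous of degree $n-d_j$. Hence $\overline{\Delta}_j=0$ whenever $d_j>c_i$. This proves the claim.

(i) Let $d_1,\ldots,d_k$ be the exponents that are at most $t$. The coefficient matrix of $\theta_1,\ldots,\theta_k$ has a nonzero $k\times k$ minor, and this minor has degree $d_1+\cdots+d_k$. By the claim, it is divisible by $\alpha_i$ for every $i$ with $c_i\leq t$. The forms $\alpha_i$ are pairwise coprime, so (i) follows.

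(ii) Renumber the hyperplanes so that $c_1\leq\cdots\leq c_n$. Let $e_1\leq\cdots\leq e_n$ be the sequence obtained by listing $d_j$ exactly $d_j$ times for each $j=1,\ldots,\ell$. By (i) with $t=c_i$, at least $i$ terms of this sequence are at most $c_i$. Hence $c_i\geq e_i$ for all $i$, and $\sum_i1/c_i\leq\sum_i1/e_i=\ell$.

(iii) Since $\ell\geq2$, the Euler derivation is nonzero modulo every $\alpha_i$. The claim therefore gives $c_1\geq d_2$. Using this for $i=1$, and $c_i\geq e_i$ for $i\geq2$, we find
\[
\sum_{i=1}^n\frac{2}{c_i+1}\leq\frac{2}{d_2+1}+\sum_{j=2}^\ell\frac{2d_j}{d_j+1}=2\ell-2-\sum_{j=3}^{\ell}\frac{2}{d_j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th31}]
By \eqref{eq21}, we have $c_i(\A')=c_i(\A)$ for all $i$. We apply Corollary \ref{co26} to $\A'$ and Proposition \ref{pr32}(iii) to $\A$. As $\ell\geq3$, this gives
\[
\rho(\A')\leq\sum_{i=1}^n\frac{2}{c_i+1}<2\ell-2.
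\]
The theorem follows because $\rho(\A')$ is an integer.
\end{proof}

If $\A'$ has the same intersection lattice as $\A$, then it has rank $\ell$, and $\rho(\A')-\ell$ is the dimension of $F(\A')/F_2(\A')$. We obtain:

\begin{corollary}\label{co33}
Let $\A$ be a free arrangement of rank $\ell\geq3$, and let $\A'$ be an arrangement in characteristic 0 with an isomorphic intersection lattice. Then
\[
\dim F(\A')/F_2(\A')\leq\ell-3.
\]
In particular, if $\ell=3$, then $\A'$ is 2-formal.
\end{corollary}

The case of rank 3 has consequences in every rank. Recall that an arrangement is \emph{hereditarily free} if it is free and so are all its restrictions.

\begin{corollary}\label{co34}
Let $\A$ be an arrangement such that every localization $\A_X$ of rank at least 3 has a free restriction of rank 3. Then every arrangement $\A'$ in characteristic 0 with the same intersection lattice is 2-formal. This applies to all hereditarily free arrangements.
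\end{corollary}

\begin{proof}
We use induction on $\ell$. Arrangements of rank at most 2 are 2-formal, so let $\ell\geq3$. The hypothesis passes to localizations, and hence all proper localizations of $\A'$ are 2-formal. Consequently, a relation of $\A'$ supported on a set of rank less than $\ell$ belongs to $F_2(\A')$. Such a set therefore has the same rank in $\A'$ and in the formal closure $\mathcal{B}$ of $\A'$. Every other subset of $[n]$ has rank at least $\ell$ in $\mathcal{B}$.

Let $Z$ be a flat of rank $\ell-3$ such that $\A^Z$ is free. By the preceding paragraph, $Z$ is also a flat of $\mathcal{B}$ of rank $\ell-3$. Moreover, for $T\subseteq[n]$ and $k\leq2$, the set $Z\cup T$ has rank $\ell-3+k$ in $\mathcal{B}$ if and only if it has this rank in $\A$. Thus the hyperplanes of $\mathcal{B}^Z$ and $\A^Z$ are in a bijection that preserves lines. Theorem \ref{th31} gives $\rank\mathcal{B}^Z\leq3$. It follows that $\rho(\A')=\rank\mathcal{B}\leq\ell$, so $\A'$ is 2-formal.

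Finally, a restriction of $\A_X$ is a localization of a restriction of $\A$. If $\A$ is hereditarily free, it is therefore free by Theorem \ref{th23}(iii).
\end{proof}

\begin{remark}\label{rm35}
(i) A matroid is \emph{taut} if it is not a quotient of a matroid of larger rank with the same points and lines. Problem 3.6 of \cite{FR2} asks for a proof that the matroid of a free arrangement is taut. Theorem \ref{th31} shows that in rank 3 there is no such larger matroid among those representable in characteristic 0. It does not exclude other matroids. The distinction is a real one, since M\"oller \cite{M} found a matroid that is not taut although all its realizations are 2-formal.

(ii) The comparison in the proof of Theorem \ref{th31} cannot give a better bound. Consider the arrangement defined by the forms $z$ and $y_j-az$, where $1\leq j\leq\ell-1$ and $1\leq a\leq m$. It is free with exponents $1,m,\ldots,m$, and $\sum_i2/(c_i+1)$ tends to $2\ell-2$ as $m$ grows.
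\end{remark}

\section{The codimension of the quadratic Orlik--Terao ideal}

We now bound the dimensions of all components of the zero set of $\Iq(\A)$. Freeness enters only through the numbers $c_i$, so the result holds for every realization of the lattice in characteristic 0.

\begin{theorem}\label{th41}
Let $\A$ be an arrangement of $n$ hyperplanes and rank $\ell$ in characteristic 0. Suppose that $\A$ is free or, more generally, that its intersection lattice is that of a free arrangement over some field. Then
\[
\dim S/\Iq(\A)\leq\sqrt{\frac{n(2n+\ell)}{3}}.
\]
Consequently,
\[
\codim\Iq(\A)\leq\codim I(\A)\leq6\cdot\codim\Iq(\A).
\]
\end{theorem}

The idea is that freeness forces the numbers $c_i$ to be large, while Proposition \ref{pr25} limits their weighted sum. A line that is not contained in a line-closed set $B$ has at most one element in $B$, so $B$ receives at most one third of its contribution to that sum.

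Throughout this section, $w_1,\ldots,w_n$ are the weights given by Proposition \ref{pr25} for $\A$.

\begin{lemma}\label{lm42}
Under the hypotheses of Theorem \ref{th41},
\[
\sum_{i=1}^n\frac{1}{w_ic_i}\leq n.
\]
\end{lemma}

\begin{proof}
Let $X$ be a nonempty flat. By Theorem \ref{th23}(iii), the lattice of $\A_X$ is that of a free arrangement. Every line of $\A_X$ is a line of $\A$, so $c_i\geq c_i(\A_X)$ for $i\in X$. Hence Proposition \ref{pr32}(ii) gives $\sum_{i\in X}1/c_i\leq\rk X$. For the flats $X(t)$ of Proposition \ref{pr25}(i), this says that
\[
\sum_{i:\ w_i\leq t}\Big(w_i-\frac1{c_i}\Big)\geq0\quad\text{for all}\ t>0.
\]
Multiply by $t^{-2}$ and integrate over $t>0$. Since $\int_{w_i}^\infty t^{-2}dt=1/w_i$, the result is $\sum_i\big(1-1/(w_ic_i)\big)\geq0$.
\end{proof}

\begin{lemma}\label{lm43}
Let $B\subseteq[n]$ be line-closed. For $i\in B$ put
\[
u_i=1+\sum_{L\ni i,\ L\not\subseteq B}(|L|-2).
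\]
Then $\sum_{i\in B}w_iu_i\leq(2n+\ell)/3$.
\end{lemma}

\begin{proof}
A line that is not contained in $B$ occurs in the definition of $u_i$ for at most one $i\in B$. Also, $m-2\leq m(m-2)/3$ for every integer $m\geq2$. By Proposition \ref{pr25}(i) and (ii),
\[
\begin{aligned}
\sum_{i\in B}w_iu_i&\leq\ell+\sum_Lw_L(|L|-2)\leq\ell+\frac13\sum_Lw_L|L|(|L|-2)\\
&\leq\ell+\frac23(n-\ell)=\frac{2n+\ell}{3}.
\end{aligned}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th41}]
Let $B$ be a nonempty line-closed set, and put $b_i=c_i(\A_B)$ for $i\in B$. The lines of $\A_B$ are exactly the lines of $\A$ contained in $B$. So \eqref{eq21} gives
\[
c_i=b_i+u_i-1\leq b_iu_i,
\]
and hence
\[
\frac{2}{b_i+1}\leq\frac{1}{\sqrt{b_i}}\leq\sqrt{\frac{u_i}{c_i}}.
\]
We apply Corollary \ref{co26} to $\A_B$, then the Cauchy--Schwarz inequality, and then Lemmas \ref{lm42} and \ref{lm43}:
\[
\rho(\A_B)\leq\sum_{i\in B}\sqrt{\frac{u_i}{c_i}}\leq\Big(\sum_{i\in B}\frac{1}{w_ic_i}\Big)^{1/2}\Big(\sum_{i\in B}w_iu_i\Big)^{1/2}\leq\sqrt{\frac{n(2n+\ell)}{3}}.
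\]
By Proposition \ref{pr22}, this proves the first assertion. The geometric mean of $n$ and $(2n+\ell)/3$ is at most their arithmetic mean, which is $n-(n-\ell)/6$. Therefore
\[
\codim\Iq(\A)\geq\frac{n-\ell}{6}=\frac{\codim I(\A)}{6}.
\]
The remaining inequality holds because $\Iq(\A)\subseteq I(\A)$.
\end{proof}

\section{Examples}

We finish by showing that the two codimensions in Theorem \ref{th41} can differ. Call a subset $B\subseteq[n]$ \emph{ordinary} if every two-element subset of $B$ is a line of $\A$. An ordinary set is line-closed and supports no relation of length 3. So Proposition \ref{pr22} gives
\begin{equation}\label{eq51}
\codim\Iq(\A)\leq n-|B|.
\end{equation}
It therefore suffices to find ordinary sets with more than $\ell$ elements.

Our first example is a parallel connection of copies of the non-Fano arrangement.

\begin{example}\label{ex51}
For $k\geq1$, let $\A_k$ be the arrangement in $\mathbb{C}^{2k+1}$ defined by the real forms $z$ and
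\[
p_j,\quad q_j,\quad p_j+q_j,\quad p_j+z,\quad q_j+z,\quad p_j+q_j+z\qquad(j=1,\ldots,k),
\]
where $z,p_1,q_1,\ldots,p_k,q_k$ are the coordinates. It has $6k+1$ hyperplanes and rank $2k+1$.

\begin{claim}
The arrangement $\A_k$ is free and $K(\pi,1)$.
\end{claim}

\begin{proof}
In the projective plane, $\A_1$ has six triple points and three double points. The double points are the pairwise intersections of the kernels of $p_1+q_1$, $p_1+z$ and $q_1+z$.

Deleting $H=\ker(p_1+q_1)$ from $\A_1$ leaves the braid arrangement, with exponents $\{1,2,3\}$. Since $|\A_1^H|=4$, Theorem \ref{th23}(iv) shows that $\A_1$ is free with exponents $\{1,3,3\}$. Subtracting multiples of the Euler derivation, we may choose the two basis elements of degree 3 so that they annihilate $z$. Their copies in the variables $p_j,q_j,z$ then belong to $D(\A_k)$. Together with the Euler derivation, these are $2k+1$ linearly independent elements of $D(\A_k)$ whose degrees sum to $6k+1$. By Theorem \ref{th23}(i), they form a basis.

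The arrangement $\A_1$ divides the real projective plane into a complex with 9 vertices and 24 edges, hence with 16 faces. As $3\cdot16=2\cdot24$, all faces are triangles. By Deligne's theorem \cite{D}, complexified simplicial arrangements are $K(\pi,1)$, so this holds for $\A_1$. Let $U$ be the intersection of the complement of $\A_1$ with the plane $z=1$. The complement of $\A_k$ is homeomorphic to $\mathbb{C}^*\times U^k$. The case $k=1$ shows that $U$ is aspherical, and hence so is the complement for every $k$.
\end{proof}

The $3k$ forms $p_j+q_j$, $p_j+z$, $q_j+z$ give an ordinary set. For two forms with the same index $j$ this was noted above. For two forms with different indices, a combination with both coefficients nonzero involves variables of both indices, so it defines no hyperplane of $\A_k$. From \eqref{eq51} we obtain
\[
\codim I(\A_k)=4k,\qquad\codim\Iq(\A_k)\leq3k+1.
\]
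The codimensions differ for all $k\geq2$. The first case has 13 hyperplanes and rank 5.
\end{example}

For free arrangements, equality fails already in rank 3.

\begin{example}\label{ex52}
Let $\zeta=e^{2\pi i/6}$, and let $\mathcal{M}$ be the reflection arrangement in $\mathbb{C}^3$ defined by
\[
xyz(x^6-y^6)(y^6-z^6)(z^6-x^6).
\]
It consists of the coordinate planes and the planes
\[
U_a=\ker(x-\zeta^ay),\quad V_b=\ker(y-\zeta^bz),\quad W_c=\ker(z-\zeta^cx),
\]
where $a,b,c\in\mathbb{Z}/6$. Let $H=\ker(x+y+z)$, and consider the arrangement of 19 planes
\[
\A=\big(\mathcal{M}-\{U_0,V_5,W_5\}\big)\cup\{H\}.
\]

\begin{claim}
The arrangement $\A$ is free with exponents $\{1,8,10\}$, and the planes $U_1$, $V_0$, $W_0$, $H$ form an ordinary set.
\end{claim}

\begin{proof}
We work in the projective plane. By Saito's criterion, the derivations $x^d\partial_x+y^d\partial_y+z^d\partial_z$ with $d=1,7,13$ form a basis of $D(\mathcal{M})$. The intersection points of $\mathcal{M}$ with $xyz\neq0$ are the triple points $U_a\cap V_b\cap W_c$ with $a+b+c=0$. Each of $U_a,V_b,W_c$ contains six of these points, and two further intersection points on $xyz=0$.

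Delete $U_0$, $V_5$ and $W_5$ in turn. Since $0+5+5\neq0$ in $\mathbb{Z}/6$, they have no common point. So each of them still contains eight intersection points when it is deleted. By Theorem \ref{th23}(iv), the resulting arrangement is free with exponents $\{1,7,10\}$.

Next we determine how $H$ meets $\mathcal{M}$. We have $H\cap U_a=(\zeta^a:1:-1-\zeta^a)$. For $a=3$ this point lies on $z=0$. For $a=2,4$ it is the point $U_a\cap V_a\cap W_a$. For $a=0,1,5$ the number $|1+\zeta^a|$ is $2$ or $\sqrt3$, so the point lies on no member of $\mathcal{M}$ other than $U_a$. The corresponding statements for $V_b$ and $W_c$ follow by permuting the coordinates cyclically. Thus $H$ meets $\mathcal{M}$ in $3+2+9=14$ points. Three of these are lost on deleting $U_0,V_5,W_5$, and so $|\A^H|=11$. By Theorem \ref{th23}(iv), $\A$ is free with exponents $\{1,8,10\}$.

We have just seen that no third member of $\A$ passes through $H\cap U_1$, $H\cap V_0$ or $H\cap W_0$. In particular, $H$ avoids the points $U_1\cap V_0$, $U_1\cap W_0$ and $V_0\cap W_0$. The third members of $\mathcal{M}$ through these points are $W_5$, $V_5$ and $U_0$ respectively, and these have been deleted.
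\end{proof}

It follows from \eqref{eq51} that $\codim\Iq(\A)\leq15<16=\codim I(\A)$.
\end{example}

Over finite fields, the difference of the codimensions is unbounded even in rank 3.

\begin{example}\label{ex53}
Let $m\geq4$ and let $q\geq\binom m2$ be a prime power. Choose $m$ lines in $\mathbb{P}^2(\mathbb{F}_q)$, no three of them concurrent, and let $\Sigma$ be the set of their intersection points. Let $\A$ consist of these lines together with all lines of $\mathbb{P}^2(\mathbb{F}_q)$ that avoid $\Sigma$. A point outside $\Sigma$ lies on $q+1>|\Sigma|$ lines, so one of them avoids $\Sigma$. Hence $\A$ covers every point of $\mathbb{P}^2(\mathbb{F}_q)$, and Yoshinaga \cite{Yo} proved that every arrangement with this property is free. The $m$ original lines form an ordinary set. Therefore
\[
\codim I(\A)-\codim\Iq(\A)\geq m-3.
\]
\end{example}

The first two examples give the answer to \cite[Question 5.5]{LM}.

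\begin{corollary}\label{co54}
The equality $\codim I(\A)=\codim\Iq(\A)$ fails for some free complex arrangement in every rank $\ell\geq3$. In every rank $\ell\geq5$, it fails for some complexified real arrangement that is both free and $K(\pi,1)$. Moreover, the constant 6 in Theorem \ref{th41} cannot be replaced by a number less than $4/3$.
\end{corollary}

\begin{proof}
Adjoining a new coordinate together with its coordinate hyperplane raises the rank by one. It preserves freeness, the $K(\pi,1)$ property and both codimensions. The first two assertions thus follow from Examples \ref{ex52} and \ref{ex51}. The last one follows from Example \ref{ex51}, because $4k/(3k+1)$ tends to $4/3$.
\end{proof}

The best constant for free arrangements in characteristic 0 therefore lies between $4/3$ and 6. Our proof of the upper bound uses freeness only through the inequality $\sum_i1/c_i\leq\ell$ for all localizations, so it would apply to any class of arrangements that satisfies this inequality and is closed under localization. This suggests the first of the following questions. The second concerns the cases left open by Section 3.

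\begin{question}\label{qu55}
\textup{(i)} Does every $K(\pi,1)$ arrangement of rank $\ell$ satisfy $\sum_{i=1}^n1/c_i\leq\ell$?

\textup{(ii)} Let $\A$ be a free arrangement of rank at least 4. Is every realization of its intersection lattice in characteristic 0 a 2-formal arrangement?
\end{question}

\end{document}
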